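\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\theenumi}
\renewcommand{\theenumi}{\textup{(\roman{enumi})}}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\Z}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}

\title[Structure and classification of tracially complete $C^*$-algebras]{A short proof of the structure and classification theorems for tracially complete $C^*$-algebras}
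\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the structure and classification theorems for amenable tracially complete $C^*$-algebras due to Carri\'on, Castillejos, Evington, Gabe, Schafhauser, Tikuisis and White. Local-to-global arguments need only the sum of the inequalities defining a complemented partition of unity. This sum comes from property $\Gamma$ by one separation argument in $\mathbb R^k$, and from hyperfiniteness by taking a minimum on each matrix block. The proof needs no maximality argument, no perturbation of finite dimensional subalgebras, no description of the traces on a reduced power, and no reduction to separable tracially complete algebras.
\end{abstract}

\maketitle

\section*{Overview of results}

A tracially complete $C^*$-algebra $(\M,X)$ resembles a finite von Neumann algebra, except that its unit ball is complete for the supremum of the $2$-norms over a compact convex set $X$ of traces. The basic example is Ozawa's uniform tracial completion $(\overline A,T(A))$ of a $C^*$-algebra $A$ (\cite{Oz}). Carri\'on, Castillejos, Evington, Gabe, Schafhauser, Tikuisis and White introduced the general notion in \cite{TC}, and extended to it the theorems of Murray--von Neumann and Connes on the hyperfinite II$_1$ factor $\R$. The purpose of this paper is to give a simpler proof of their results, which we state with their original lettering and hypotheses. Definitions are in Section~\ref{sec:defs}.

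\begin{maintheorem}\label{A}
For unital separable nuclear $\Z$-stable $C^*$-algebras $A$ and $B$, the tracially complete $C^*$-algebras $(\overline A,T(A))$ and $(\overline B,T(B))$ are isomorphic exactly when $T(A)$ and $T(B)$ are affinely homeomorphic.
\end{maintheorem}

Behind this lie the two main theorems. The first has no separability hypothesis.

\begin{maintheorem}[Structure]\label{B}
Let $(\M,X)$ be a tracially complete $C^*$-algebra which is amenable, factorial and of type {\rm II}$_1$. If it has one of property $\Gamma$, the McDuff property and hyperfiniteness, then it has all three.
\end{maintheorem}

\begin{maintheorem}[Classification]\label{C}
Let $(\M,X)$ be a $\|\cdot\|_{2,X}$-separable amenable factorial tracially complete $C^*$-algebra with property $\Gamma$. Then $(\M,X)$ is isomorphic to the hyperfinite model $(\R_X,X)$.
\end{maintheorem}

We also recover the classification of morphisms.

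\begin{maintheorem}[Classification of morphisms]\label{D}
Let $(\M,X)$ be a $\|\cdot\|_{2,X}$-separable tracially complete $C^*$-algebra, and let $(\N,Y)$ be a factorial one with property $\Gamma$. A morphism $\phi\colon(\M,X)\to(\N,Y)$ is tracially nuclear exactly when $\phi^*(Y)$ consists of uniformly amenable traces. The assignment $\phi\mapsto\phi^*$ gives a bijection from approximate unitary equivalence classes of such morphisms to continuous affine maps $Y\to X$ with uniformly amenable values.
\end{maintheorem}

The proofs use the definitions of \cite{TC}, but none of its results. As there, the one deep input is Connes' theorem for finite von Neumann algebras.

\section{Introduction}

\subsection{Tracially complete \texorpdfstring{$C^*$}{C*}-algebras}\label{sec:defs}

Traces are tracial states, $T(A)$ carries the weak$^*$ topology, $A_1$ is the closed unit ball of $A$, and $|a|^2=a^*a$. For $X\subseteq T(A)$, put $\|a\|_{2,X}\coloneqq\sup_{\tau\in X}\|a\|_{2,\tau}$, where $\|a\|_{2,\tau}\coloneqq\tau(a^*a)^{1/2}$.

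A \emph{tracially complete $C^*$-algebra} $(\M,X)$ consists of a unital $C^*$-algebra $\M$ and a non-empty compact convex set $X\subseteq T(\M)$ such that $\|\cdot\|_{2,X}$ is a norm in which $\M_1$ is complete.\footnote{Unitality is no restriction: by Dini's theorem an increasing approximate unit is $\|\cdot\|_{2,X}$-Cauchy, and its limit is a unit. An empty $X$ would force $\M=0$.} A \emph{morphism} $\phi\colon(\M,X)\to(\N,Y)$ is a unital $^*$-homomorphism with $\phi^*(\tau)\coloneqq\tau\circ\phi\in X$ for all $\tau\in Y$. For these algebras, separability, density and approximate unitary equivalence refer to the uniform $2$-norm.

The \emph{fibre} at $\tau\in X$ is the von Neumann algebra $\M_\tau\coloneqq\pi_\tau(\M)''$ of the GNS representation. We write $\tau$ also for its faithful normal trace and $E_\tau$ for its centre-valued trace, and we usually omit $\pi_\tau$ from the notation. One calls $(\M,X)$
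\begin{itemize}
\item \emph{factorial} if $X$ is a face of $T(\M)$;
\item \emph{of type} II$_1$ if all its fibres are of type II$_1$;
\item \emph{hyperfinite} if each finite subset of $\M$ can be approximated arbitrarily well in $\|\cdot\|_{2,X}$ from a finite dimensional $C^*$-subalgebra (which we may take to contain $1_\M$);
\item \emph{amenable} if $\id_\M$ is tracially nuclear. Here a map $A\to\M$ is \emph{tracially nuclear} if it is a pointwise $\|\cdot\|_{2,X}$-limit of \emph{factorable} maps, that is, of composites $A\to F\to\M$ of completely positive maps with $F$ finite dimensional.
\end{itemize}

Fix any free filter $\omega$ on $\mathbb N$. The $C^*$-algebra $\M^\omega\supseteq\M$ is the quotient of $\ell^\infty(\M)$ by the sequences with $\lim_{n\to\omega}\|a_n\|_{2,X}=0$. Let $X^\omega$ be the closed convex hull of the traces $(a_n)\mapsto\lim_{n\to\mathcal U}\tau_n(a_n)$, where $\tau_n\in X$ and $\mathcal U\supseteq\omega$ is an ultrafilter. A \emph{partition} is a finite family of projections summing to $1$. In the next three definitions, the condition is imposed for all $k\geq1$ and all separable (equivalently, all countable) sets $S\subseteq\M$.
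\begin{itemize}
\item The \emph{McDuff property}: $M_k$ embeds unitally in $\M^\omega\cap S'$.
\item \emph{Property $\Gamma$}: there is a partition $q_1,\dots,q_k$ in $\M^\omega\cap S'$ with $\tau(aq_i)=\tau(a)/k$ for all $a\in S$, $\tau\in X^\omega$ and $i$.
\item \emph{Complemented partitions of unity} (CPoU): if $a_1,\dots,a_k\in\M_+$ and
\begin{equation}\label{eq:hyp}
\delta>\max_{\tau\in X}\min_{i}\tau(a_i),
\end{equation}
then there is a partition $p_1,\dots,p_k$ in $\M^\omega\cap S'$ with
\begin{equation}\label{eq:cpou}
\tau(a_ip_i)\leq\delta\tau(p_i),\qquad \tau\in X^\omega,\ i=1,\dots,k.
\end{equation}
\end{itemize}
The McDuff property implies property $\Gamma$. Indeed, for a unital copy of $M_k$ in $\M^\omega\cap S'$ and $a\in S$, the functional $b\mapsto\tau(ab)$ on $M_k$ is tracial, so the diagonal matrix units serve as the $q_i$.

\subsection{Local-to-global: summing the inequalities}

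The main difficulty in Theorems \ref{A}--\ref{D} is to combine solutions of a problem in the fibres into one solution that is good for every trace. CPoU was introduced for this purpose in \cite{CETWW}. One has candidate solutions $x^{(i)}$, with errors measured by positive elements $a_i$, and \eqref{eq:hyp} says that each trace finds some candidate acceptable. The error of the combination $\sum_ip_ix^{(i)}$ is $\sum_ia_ip_i$. Thus only the sum of the inequalities \eqref{eq:cpou} is needed, and we make this into a definition.

\begin{definition}\label{def:spou}
A tracially complete $C^*$-algebra $(\M,X)$ has \emph{summed partitions of unity} (SPoU) if for every countable $S\subseteq\M$, and all $a_1,\dots,a_k\in\M_+$ and $\delta$ satisfying \eqref{eq:hyp}, there is a partition $p_1,\dots,p_k$ in $\M^\omega\cap S'$ with
\begin{equation}\label{eq:spou}
\sum_{i=1}^k\tau(a_ip_i)\leq\delta,\qquad\tau\in X^\omega.
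\end{equation}
\end{definition}

Condition \eqref{eq:cpou} forces $p_i$ to avoid the traces at which $a_i$ is large, and arranging this takes work. Condition \eqref{eq:spou} does not. By the minimax principle, \eqref{eq:hyp} gives \emph{constant} weights $r_i$ with $\sum_ir_i\tau(a_i)<\delta$ throughout $X$, and projections with constant weights are exactly what property $\Gamma$ supplies. The individual inequalities can be recovered afterwards.

\begin{theorem}\label{thm:spou}
Let $(\M,X)$ be a tracially complete $C^*$-algebra.
\begin{enumerate}
\item\label{spou1} Property $\Gamma$ implies SPoU.
\item\label{spou2} Hyperfiniteness implies SPoU.
\item\label{spou3} If $(\M,X)$ is factorial, then SPoU is equivalent to CPoU.
\end{enumerate}
\end{theorem}

Parts \ref{spou1} and \ref{spou2} take a paragraph each. Part \ref{spou3} is not needed for Theorems \ref{A}--\ref{D}. We include it to recover \cite[Theorem 1.4]{TC}, that property $\Gamma$ implies CPoU, along with the CPoU versions of the main theorems.

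\subsection{Structure and classification}

As usual, classification comes from existence, uniqueness and intertwining. In \cite{TC}, approximate morphisms into $\N$ are treated as morphisms into $\N^\omega$. One must then prove that $\N^\omega$ is factorial, which is done through real rank zero and comparison of projections. We work instead with sequences of contractions in $\N$ and their joint moments. Approximate uniqueness is then a question about the fibres, and an ultraproduct of von Neumann algebras answers it. A Cauchy sequence turns approximate existence into exact existence, and hyperfiniteness follows by realising exactly the moments of a finite dimensional model. The table compares the two routes.

\begin{center}\small
\begin{tabular}{p{.22\textwidth}p{.40\textwidth}p{.26\textwidth}}\toprule
Step & In \cite{TC} & Here\\\midrule
Partitions from $\Gamma$ & Weak CPoU, projectionisation, orthogonalisation, maximality (\S6.4) & Separation in $\mathbb R^k$\\[3pt]
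Partitions from hyperfiniteness & Near inclusions, AF decomposition, permanence of CPoU (\S\S6.3, 8) & A minimum on each matrix block\\[3pt]
Existence and uniqueness & Traces, unitaries and projections in reduced powers; reparameterisation (\S\S5.1, 7, 9) & Two applications of one transfer theorem\\[3pt]
Non-separable case & Separable inheritability (Appendix A) & No separate argument\\\bottomrule
\end{tabular}
\end{center}

\subsection{Earlier work}

The closest work is \cite{TC}, to which Theorems \ref{A}--\ref{D} and the overall plan of their proof belong. Gluing by approximately central projections goes back to \cite{Oz,BBSTWW} for Bauer simplices and to \cite{CETWW} in general. Transfer principles of the type of Theorem~\ref{thm:transfer} appear in \cite{CETWW} and in \cite{SW}, where a weakened dynamical form of CPoU is also found to suffice. They are applied to the McDuff property in \cite{CETW1} and to morphisms in \cite{CETW2}. Controlling traces by sums of commutators, and partitioning a finite dimensional algebra by its central projections, also come from this line of work.

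Hahn--Banach arguments with affine functions on traces are used in \cite{Oz,GGKNV,TC} for conditions that are affine in the unknowns. Lemma~\ref{lem:convex} and Proposition~\ref{prop:amenable} are of this kind. They come from \cite[Section 4]{TC} and are reproved for completeness. The ultraproduct argument in Theorem~\ref{thm:unique} is in the spirit of Jung's work \cite{Ju}, Lemma~\ref{lem:elementary} contains a form of the approximation property of simplices from \cite{LL}, and the proof of Theorem~\ref{thm:iso} is Elliott's intertwining (\cite{El}) phrased through Baire's theorem. What appears to be new is that the summed inequality follows directly from either regularity hypothesis, and the resulting route to the main theorems.

Recent work has addressed the different question of when property $\Gamma$ holds. It can fail for completions of simple nuclear $C^*$-algebras (\cite{To}). It is derived from comparison or real rank hypotheses in \cite{EHSSTW,OAI}, and \cite{EHSSTW} reaches hyperfiniteness from such hypotheses by a local quantisation argument. None of this is used here.

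\section{Traces and convexity}

\subsection{Finite von Neumann algebras}

We use the following classical facts; see \cite[Sections 8.3 and 8.4, and Lemma 6.5.6]{KR}. Let $\cP$ be a von Neumann algebra with a faithful normal trace $\rho$. Its centre-valued trace $E$ is the $\rho$-preserving conditional expectation onto the centre.
\begin{itemize}
\item[(V1)] (Dixmier.) $E(a)$ lies in the norm closed convex hull of the unitary orbit of $a$. Hence $a-E(a)$ is a norm limit of sums of commutators, and $\|a-E(a)\|_{2,\rho}\leq\sup_{u\text{ unitary}}\|[u,a]\|_{2,\rho}$.
\item[(V2)] For projections, $p\precsim q$ if and only if $E(p)\leq E(q)$. Hence unital $^*$-homomorphisms $\alpha,\beta$ from a finite dimensional $C^*$-algebra to $\cP$ with $E\circ\alpha=E\circ\beta$ are unitarily equivalent.
\item[(V3)] If $\cP$ is of type II$_1$, then every central positive contraction is $E(p)$ for some projection $p$, and every non-zero corner of $\cP$ contains every $M_d$ unitally.
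\end{itemize}

A trace $\tau$ on a unital $C^*$-algebra $A$ is \emph{uniformly amenable} if there is a net of unital completely positive maps $\psi_\lambda\colon A\to M_{d(\lambda)}$ which is asymptotically multiplicative in the normalised $2$-norm and has $\|\tr\circ\psi_\lambda-\tau\|\to0$. This property clearly survives composition with a unital $^*$-homomorphism into $A$. We use Connes' theorem in the following form.

\begin{theorem}[{\cite{Co}, \cite[Theorem 3.2.2]{Br}}]\label{thm:connes}
For a trace $\tau$ on a unital $C^*$-algebra $A$, the following are equivalent:
\begin{enumerate}
\item $\tau$ is uniformly amenable;
\item $\pi_\tau\colon A\to\pi_\tau(A)''$ is a point-weak$^*$ limit of contractive factorable maps;
\item $(\pi_\tau(A)'',\{\tau\})$ is hyperfinite.
\end{enumerate}
\end{theorem}

Separability of $A$ is immaterial here. The first two conditions pass to separable unital subalgebras (for the second, compose with a trace-preserving conditional expectation), and both follow from the third by means of the expectations onto finite dimensional subalgebras.

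\subsection{Convexity}

The first lemma is a standard form of the minimax principle.

\begin{lemma}\label{lem:minimax}
Let $H$ be a set of continuous affine real functions on a compact convex set $X$, and let $\delta\in\mathbb R$. Suppose that for each $\tau\in X$ some $h\in H$ has $h(\tau)<\delta$. Then some rational convex combination of members of $H$ is less than $\delta$ throughout $X$.
\end{lemma}

\begin{proof}
By compactness we may assume $H=\{h_1,\dots,h_k\}$. The compact convex set $D\coloneqq\{(h_i(\tau))_i:\tau\in X\}$ misses $Q\coloneqq[\delta,\infty)^k$, so some $r\in\mathbb R^k$ has $\max_D\langle r,\cdot\rangle<\inf_Q\langle r,\cdot\rangle$. This forces $r\neq0$ and $r_i\geq0$. Scale $r$ so that $\sum_ir_i=1$. The infimum is then $\delta$, and the strict inequality allows us to replace $r$ by a nearby rational probability vector.
\end{proof}

\begin{lemma}\label{lem:convex}
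Let $(\M,X)$ be tracially complete, let $K\subseteq\M^m$ be convex, and let $\epsilon>0$. If for each $\tau\in X$ some $b\in K$ has $\sum_j\|b_j\|_{2,\tau}^2<\epsilon$, then a single $b\in K$ does so for all $\tau\in X$.
\end{lemma}

\begin{proof}
The quantity $\sum_j\|b_j\|_{2,\tau}^2$ is continuous and affine in $\tau$, and convex in $b$. Apply Lemma~\ref{lem:minimax} and take the corresponding convex combination in $K$.
\end{proof}

\subsection{Factoriality}

For $\tau\in X$ and a non-zero central projection $z\in\M_\tau$, define a trace on $\M$ by
\[
\tau_z(a)\coloneqq\tau(za)/\tau(z)=\tau(zE_\tau(a))/\tau(z).
\]

\begin{lemma}\label{lem:face}
If $(\M,X)$ is factorial, then each $\tau_z$ lies in $X$, and
\[
\|E_\tau(a)\|\leq\max_{\sigma\in X}|\sigma(a)|,\qquad a\in\M,\ \tau\in X.
\]
\end{lemma}

\begin{proof}
If $z\neq1$, then $\tau$ is a proper convex combination of $\tau_z$ and $\tau_{1-z}$, so $\tau_z\in X$. If $z$ is the spectral projection of the normal element $E_\tau(a)$ for a small disc about a point of its spectrum, then $\tau_z(a)$ is close to that point. This gives the inequality.
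\end{proof}

The next lemma explains why Theorems \ref{C} and \ref{D} need no hypothesis on type.

\begin{lemma}\label{lem:type}
A factorial $(\M,X)$ with property $\Gamma$ is of type {\rm II}$_1$.
\end{lemma}

\begin{proof}
Otherwise some $\M_\tau$ has a non-zero summand $Z\otimes M_d$ with $Z$ abelian. A character of $Z$ gives a unital $^*$-homomorphism $\M\to M_d$. By Lemma~\ref{lem:face}, the resulting trace $\sigma$ satisfies $\sigma(a)\leq\|E_\tau(a)\|\leq\max_{\rho\in X}\rho(a)$ for $a\geq0$. Adding scalars, the outer inequality holds for all self-adjoint $a$, so $\sigma\in X$ by the Hahn--Banach theorem. Replacing $\sigma$ by a suitable $\sigma_z$, we may assume that $\pi_\sigma(\M)$ is a full matrix algebra.

Apply property $\Gamma$ with $k=2$ and a finite set $S\ni1$ whose image spans $\pi_\sigma(\M)$. If $(b_n)$ represents $q_1$, then the limit of $\pi_\sigma(b_n)$ along an ultrafilter containing $\omega$ is a central projection of trace $1/2$ in a full matrix algebra, which is impossible.
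\end{proof}

\subsection{Tracial completions and the models}\label{sec:models}

For a unital $C^*$-algebra $A$ with traces, Ozawa's completion $\overline A$ is the $C^*$-algebra of bounded $\|\cdot\|_{2,T(A)}$-Cauchy sequences modulo the null sequences (\cite{Oz}). Traces on $A$ extend by continuity, and $(\overline A,T(A))$ is tracially complete. As $A$ is dense, the fibres are the algebras $\pi_\tau(A)''$. The completion is factorial: a trace on $\overline A$ dominated by a multiple of some $\tau\in T(A)$ is $\|\cdot\|_{2,T(A)}$-continuous, and so is the extension of its restriction to $A$.

A metrisable Choquet simplex $X$ is the inverse limit of a sequence of finite dimensional simplices (\cite{LL}). Since every non-zero corner of $\R$ is isomorphic to $\R$, this sequence arises as the trace simplices of a unital inductive system of finite direct sums of copies of $\R$. The $C^*$-algebraic limit has trace space $X$, and the model $(\R_X,X)$ of \cite[Section 3.5]{TC} is its completion. It is factorial by the previous paragraph. It is separable and hyperfinite by construction, and of type II$_1$ since it contains $\R$ unitally.

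\section{Amenability}

\begin{proposition}\label{prop:amenable}
Let $(\N,Y)$ be tracially complete. A unital $^*$-homomorphism $\theta\colon A\to\N$ is tracially nuclear if and only if $\tau\circ\theta$ is uniformly amenable for all $\tau\in Y$. In particular, $(\N,Y)$ is amenable if and only if its fibres are hyperfinite.
\end{proposition}

\begin{proof}
For $\tau\in Y$, identify $\pi_{\tau\circ\theta}(A)''$ with $\cP_\tau\coloneqq\pi_\tau(\theta(A))''\subseteq\N_\tau$.

Suppose factorable maps $\theta_\lambda$ converge to $\theta$. The contractions $h_\lambda\coloneqq\max(1,\theta_\lambda(1))^{-1/2}$ satisfy $\|h_\lambda-1\|_{2,Y}\leq\|\theta_\lambda(1)-1\|_{2,Y}\to0$. So the contractive factorable maps $h_\lambda\theta_\lambda(\cdot)h_\lambda$ also converge to $\theta$. Composing them with $\pi_\tau$ and the trace-preserving expectation onto $\cP_\tau$ verifies Theorem~\ref{thm:connes}(ii) for $\tau\circ\theta$.

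Conversely, suppose each $\cP_\tau$ is hyperfinite, and let $a_1,\dots,a_m\in A$. Given $\tau$, choose a finite dimensional unital subalgebra $F\subseteq\cP_\tau$ almost containing the $\theta(a_j)$. Let $\psi\colon A\to F$ be $\pi_\tau\circ\theta$ followed by the trace-preserving expectation. Take matrix units $e^{(l)}_{rs}$ for $F$ and, by Kaplansky's density theorem, contractions $v^{(l)}_r\in\N$ which are $\|\cdot\|_{2,\tau}$-close to $e^{(l)}_{r1}$. Then $\phi(e^{(l)}_{rs})\coloneqq v^{(l)}_r(v^{(l)}_s)^*$ defines a completely positive map $F\to\N$, and $\|\phi(\psi(a_j))-\theta(a_j)\|_{2,\tau}$ can be made arbitrarily small. The factorable maps $\eta$ form a convex set (take direct sums), so Lemma~\ref{lem:convex} applies to the set of all $(\eta(a_j)-\theta(a_j))_j$ and makes the approximation uniform over $Y$.
\end{proof}

\section{Summed partitions of unity}

\subsection{Property \texorpdfstring{$\Gamma$}{Gamma} and hyperfiniteness imply SPoU}

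In both proofs, fix $S=\{s_1,s_2,\dots\}$, $a_1,\dots,a_k$ and $\delta$ as in Definition~\ref{def:spou}.

\begin{proof}[Proof of Theorem~\ref{thm:spou}\ref{spou1}]
By Lemma~\ref{lem:minimax}, there are integers $m_i\geq0$ with sum $m>0$ such that $\sum_i\frac{m_i}{m}\tau(a_i)<\delta$ for all $\tau\in X$. Let $q_1,\dots,q_m$ be a partition given by property $\Gamma$ for the set $S\cup\{a_1,\dots,a_k\}$. Divide it into groups of sizes $m_1,\dots,m_k$, and let $p_i$ be the sum of the $i$th group. Every $\tau\in X^\omega$ restricts to an element of $X$, so
\[
\sum_i\tau(a_ip_i)=\sum_i\frac{m_i}{m}\tau(a_i)<\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spou}\ref{spou2}]
Fix $n$. Choose a finite dimensional unital subalgebra $F\subseteq\M$ containing $s_1,\dots,s_n$ and $a_1,\dots,a_k$ to within $1/n$ in $\|\cdot\|_{2,X}$. Let $b_i\in F$ be self-adjoint with $\|a_i-b_i\|_{2,X}<1/n$. For a minimal central projection $z$ of $F$, let $\tr_z(b)$ be the normalised trace of $zb$ in the matrix algebra $zF$. Assign each $z$ to an index $i$ minimising $\tr_z(b_i)$, and let $p_{i,n}$ be the sum of the $z$ assigned to $i$. For every $\tau\in X$,
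\[
\sum_i\tau(b_ip_{i,n})=\sum_z\tau(z)\min_i\tr_z(b_i)\leq\min_i\tau(b_i).
\]
Hence $\sum_i\tau(a_ip_{i,n})\leq\delta+(k+1)/n$. As $p_{i,n}$ is central in $F$, we also have $\|[p_{i,n},s_l]\|_{2,X}\leq2/n$ for $l\leq n$. The sequences $(p_{i,n})_n$ represent the required partition.
\end{proof}

\subsection{Local-to-global transfer}

A \emph{tuple} in a unital $C^*$-algebra $B$ is a sequence $x=(x_j)_{j\geq1}$ of contractions; finite lists are padded with zeros. Let $C$ be the universal unital $C^*$-algebra generated by a tuple $t$, and let $\M\langle t\rangle$ be the full unital free product of $\M$ and $C$. If $B$ is $\M$, $\M_\tau$ or $\M^\omega$, then a tuple $x$ in $B$ determines an evaluation $^*$-homomorphism $\M\langle t\rangle\to B$, written $f\mapsto f(x)$.

Each $f\in\M\langle t\rangle$ is the norm limit of a sequence of $^*$-polynomials in $t$ with coefficients in $\M$. We fix such a sequence, and call its countably many coefficients the \emph{coefficients of $f$}. The following facts are clear for polynomials, and extend to all $f$ because $\|f(x)\|\leq\|f\|$.
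\begin{itemize}
\item[(P1)] $f(x)$ depends continuously on $x$ in $2$-norm, when tuples converge entrywise in $2$-norm.
\item[(P2)] If a partition $p_1,\dots,p_k$ commutes with the coefficients of $f$ and the entries of tuples $x^{(1)},\dots,x^{(k)}$, then $\sum_ip_ix^{(i)}$ is a tuple and $f(\sum_ip_ix^{(i)})=\sum_ip_if(x^{(i)})$.
\end{itemize}

\begin{theorem}[Transfer]\label{thm:transfer}
Suppose $(\M,X)$ has SPoU. Let $f\in\M\langle t\rangle_+$, let $g_1,\dots,g_m\in\M\langle t\rangle$, where $m\geq0$, and let $\epsilon>0$. Suppose that every fibre $\M_\tau$ contains a tuple $x$ with
\[
\tau(f(x))<\epsilon\qquad\text{and}\qquad E_\tau(g_j(x))=0,\quad j=1,\dots,m.
\]
Then $\M$ contains a tuple $x$ with
\[
\tau(f(x))+\sum_j|\tau(g_j(x))|^2<\epsilon,\qquad\tau\in X.
\]
\end{theorem}

\begin{proof}
For a tuple $x$ and a list $c=(c_1,\dots,c_m)$ of finite sums of commutators, put
\[
a(x,c)\coloneqq f(x)+\sum_j|g_j(x)-c_j|^2.
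\]
Since $|\tau(g_j(x))|\leq\|g_j(x)-c_j\|_{2,\tau}$, it is enough to find such a pair $(x,c)$ in $\M$ with $\tau(a(x,c))<\epsilon$ for all $\tau\in X$.

For a single $\tau$, such a pair exists in $\M_\tau$ by (V1), and hence in $\M$ by Kaplansky's density theorem and (P1). The inequality is open in $\tau$. By compactness, there are finitely many pairs $(x^{(i)},c^{(i)})$ in $\M$ and some $\delta<\epsilon$ such that the elements $a_i\coloneqq a(x^{(i)},c^{(i)})$ satisfy \eqref{eq:hyp}.

Let $S$ consist of the coefficients of $f$ and the $g_j$, the entries of the $x^{(i)}$, and the elements occurring in the commutators that make up the $c^{(i)}$. Take a partition $(p_i)$ in $\M^\omega\cap S'$ satisfying \eqref{eq:spou}, and set $x\coloneqq\sum_ip_ix^{(i)}$ and $c\coloneqq\sum_ip_ic^{(i)}$. Each $c_j$ is a finite sum of commutators, since $p_i[u,v]=[p_iu,v]$ for $u,v\in S$. By (P2),
\[
\tau(a(x,c))=\sum_i\tau(a_ip_i)\leq\delta,\qquad\tau\in X^\omega.
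\]
Lift $x$ to a tuple in $\ell^\infty(\M)$ and $c$ to a list of sums of commutators there. This gives a sequence of pairs in $\M$. If the $n$th pair failed at a trace $\tau_n\in X$ for every $n$, then a limit trace of $(\tau_n)$ would be at least $\epsilon$ on $a(x,c)$. So one of the pairs works.
\end{proof}

\subsection{The McDuff property and CPoU}

\begin{corollary}\label{cor:mcduff}
An amenable type {\rm II}$_1$ tracially complete $C^*$-algebra $(\M,X)$ with SPoU is McDuff.
\end{corollary}

\begin{proof}
Fix $k$ and $S=\{s_1,s_2,\dots\}$. Relabel $k^2$ of the variables as $t_{ij}$, and put
\begin{align*}
f_n\coloneqq{}&\Big|1-\sum_it_{ii}\Big|^2+\sum_{i,j}|t_{ij}^*-t_{ji}|^2+\sum_{i,j,i',j'}|t_{ij}t_{i'j'}-\delta_{ji'}t_{ij'}|^2\\
&+\sum_{i,j}\sum_{l\leq n}|[t_{ij},s_l]|^2.
\end{align*}
By Proposition~\ref{prop:amenable}, each $\M_\tau$ has finite dimensional unital subalgebras $F$ almost containing $s_1,\dots,s_n$. The algebra $\M_\tau\cap F'$ is isomorphic to a direct sum of corners of $\M_\tau$, so it contains $M_k$ unitally by (V3). The matrix units make $\tau(f_n(x))$ as small as we like. Theorem~\ref{thm:transfer} gives tuples $x^{(n)}$ in $\M$ with $\tau(f_n(x^{(n)}))<1/n$ for all $\tau\in X$. These represent a unital system of matrix units in $\M^\omega\cap S'$.
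\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spou}\ref{spou3}]
Summing \eqref{eq:cpou} gives \eqref{eq:spou}. Conversely, assume SPoU, and take $S=\{s_1,s_2,\dots\}$, $a_1,\dots,a_k$ and $\delta$ as in \eqref{eq:hyp}. With $i$ running from $1$ to $k$, put
\begin{align*}
f_n&\coloneqq\Big|1-\sum_it_i\Big|^2+\sum_i|t_i-t_i^*t_i|^2+\sum_i\sum_{l\leq n}|[t_i,s_l]|^2,\\
g_i&\coloneqq(\delta-a_i)t_i-\delta|t_{k+i}|^2.
\end{align*}
In the centre of $\M_\tau$ we have $\min_iE_\tau(a_i)\leq\delta$, since otherwise some trace $\tau_z$, which lies in $X$ by Lemma~\ref{lem:face}, would violate \eqref{eq:hyp}. So there is a central partition $(z_i)$ with $z_iE_\tau(a_i)\leq\delta z_i$. The contractions
\[
x_i\coloneqq z_i,\qquad x_{k+i}\coloneqq\big(z_i-\delta^{-1}z_iE_\tau(a_i)\big)^{1/2}
\]
satisfy $f_n(x)=0$ and $E_\tau(g_i(x))=0$. Apply Theorem~\ref{thm:transfer} with $\epsilon=1/n$ for each $n$, and let $p$ be the resulting tuple in $\M^\omega$. Then $p_1,\dots,p_k$ is a partition commuting with $S$, and $\tau((\delta-a_i)p_i)=\delta\tau(|p_{k+i}|^2)\geq0$ for $\tau\in X^\omega$.
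\end{proof}

\section{Classification and regularity}

Let $(\N,Y)$ be tracially complete. For tuples in $\N$, put
\[
\|x-y\|_{2,\tau}^2\coloneqq\sum_j2^{-j}\|x_j-y_j\|_{2,\tau}^2,\qquad\|x-y\|_{2,Y}\coloneqq\max_{\tau\in Y}\|x-y\|_{2,\tau}.
\]
The second formula is a complete metric, which induces entrywise $\|\cdot\|_{2,Y}$-convergence.

A \emph{law} over $Y$ is a continuous affine map $\gamma\colon Y\to T(C)$. It is \emph{amenable} if its values are uniformly amenable traces. Enumerate the $^*$-monomials in $t$ as $w_1,w_2,\dots$, and metrise the set of laws by
\[
d(\gamma,\gamma')\coloneqq\sum_j2^{-j}\max_{\tau\in Y}|\gamma(\tau)(w_j)-\gamma'(\tau)(w_j)|.
\]
A tuple $x$ in $\N$ has the law $\lambda_x$ given by $\lambda_x(\tau)(c)\coloneqq\tau(c(x))$. This depends continuously on $x$ and is unchanged by unitary conjugation of $x$.

\subsection{Uniqueness}

\begin{theorem}\label{thm:unique}
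Let $(\N,Y)$ be factorial with SPoU, let $\gamma$ be an amenable law over $Y$, and let $\epsilon>0$. There is $\delta>0$ such that, for all tuples $x,y$ in $\N$ whose laws are within $\delta$ of $\gamma$, some unitary $u\in\N$ has $\|uxu^*-y\|_{2,Y}<\epsilon$.
\end{theorem}

\begin{proof}
It is enough to choose $\delta$ so that, for all such $x,y$, every fibre $\N_\tau$ contains a unitary $u$ with $\|uxu^*-y\|_{2,\tau}<\epsilon$. Indeed, such a unitary equals $e^{i\pi h}$ for a self-adjoint contraction $h$, and we can then apply Theorem~\ref{thm:transfer}, with tolerance $\epsilon^2$, to
\[
f\coloneqq\sum_j2^{-j}|vx_jv^*-y_j|^2,\qquad\text{where }v\coloneqq e^{i\pi(t_1+t_1^*)/2}.
\]

Suppose there is no such $\delta$, and take a counterexample $x^{(n)},y^{(n)},\tau_n$ for each $\delta=1/n$. Let $(\cP,\rho)$ be the tracial von Neumann algebra ultraproduct of the $(\N_{\tau_n},\tau_n)$ along a free ultrafilter $\mathcal U$, and let $x,y$ be the induced tuples in $\cP$. The maps $E_{\tau_n}$ induce a trace-preserving conditional expectation $E$ with range in the centre of $\cP$. It fixes the centre, by the inequality in (V1), so it is the centre-valued trace.

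For each $^*$-monomial $w$, Lemma~\ref{lem:face} gives
\[
\big\|E_{\tau_n}\big(w(x^{(n)})-w(y^{(n)})\big)\big\|\leq\max_{\sigma\in Y}\big|\sigma\big(w(x^{(n)})-w(y^{(n)})\big)\big|\to0,
\]
so $E(w(x))=E(w(y))$. In particular, $x$ and $y$ have the same moments under $\rho$, so there is a trace-preserving isomorphism $\alpha\colon W^*(x)\to W^*(y)$ between the unital von Neumann algebras they generate, with $\alpha(x)=y$. By normality, $E\circ\alpha=E$ on $W^*(x)$.

Put $\tau\coloneqq\lim_{n\to\mathcal U}\tau_n\in Y$. Then $\rho(w(x))=\lim_{n\to\mathcal U}\gamma(\tau_n)(w)=\gamma(\tau)(w)$. So $W^*(x)\cong\pi_{\gamma(\tau)}(C)''$, which is hyperfinite by Theorem~\ref{thm:connes}. Choose a finite dimensional unital subalgebra $F\subseteq W^*(x)$ such that the expectation $x'$ of $x$ onto $F$ has $\|x-x'\|_{2,\rho}<\epsilon/2$. By (V2), $\alpha|_F$ is implemented by a unitary $u\in\cP$, and then
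\[
\|uxu^*-y\|_{2,\rho}\leq\|x-x'\|_{2,\rho}+\|\alpha(x')-\alpha(x)\|_{2,\rho}<\epsilon.
\]
Being an exponential, $u$ lifts to a sequence of unitaries $u_n\in\N_{\tau_n}$. For some $n$ we get $\|u_nx^{(n)}u_n^*-y^{(n)}\|_{2,\tau_n}<\epsilon$, a contradiction.
\end{proof}

\subsection{Existence}

Call a law \emph{elementary} if it has the form
\begin{equation}\label{eq:elementary}
\gamma(\tau)(c)=\sum_{i=1}^k\tau(e_i)\,\tr\big(c(b^{(i)})\big),
\end{equation}
where $e_1,\dots,e_k\in\N_+$ sum to $1$ and each $b^{(i)}$ is a tuple in a matrix algebra $M_{d_i}$. The values of an elementary law all factor through one finite dimensional quotient of $C$. In particular, elementary laws are amenable.

\begin{lemma}\label{lem:elementary}
If $(\N,Y)$ is factorial, then every amenable law $\gamma$ over $Y$ is a limit of elementary laws.
\end{lemma}

\begin{proof}
Fix $m\geq1$ and $\epsilon>0$. Evaluations at elements of $\N$ are uniformly dense in the continuous affine functions on $Y$ (\cite[Corollary I.1.5]{Alf}). So there are $a_1,\dots,a_m\in\N$ with $|\tau(a_j)-\gamma(\tau)(w_j)|<\epsilon$ for all $\tau\in Y$. Let $K\subseteq\N^m$ be the set of all
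\[
\Big(a_j-\sum_{i=1}^k\tau_i(a_j)e_i-c_j\Big)_{j=1}^m,
\]
where $k\geq1$, $\tau_i\in Y$, the $e_i\in\N_+$ sum to $1$, and the $c_j$ are sums of commutators. This set is convex, as one sees by scaling and concatenating two lists $(e_i)$.

We claim that, for each $\tau\in Y$, the set $K$ has elements that are arbitrarily small in $\|\cdot\|_{2,\tau}$. Choose a partition $z_1,\dots,z_k$ into non-zero central projections of $\N_\tau$ whose span almost contains each $E_\tau(a_j)$, and put $\tau_i\coloneqq\tau_{z_i}\in Y$. Then $\sum_i\tau_i(a_j)z_i$ is the orthogonal projection of $E_\tau(a_j)$ onto this span, so it is close to $E_\tau(a_j)$. By (V1) and Kaplansky's density theorem, $a_j-E_\tau(a_j)$ is close to a sum $c_j$ of commutators in $\N$. Finally, approximate $\sum_iiz_i$ by a self-adjoint $h\in\N$ of norm at most $k$, and put $e_i\coloneqq\chi_i(h)$, where the $\chi_i\colon\mathbb R\to[0,1]$ are fixed continuous functions with sum $1$ and $\chi_i(i)=1$. Then $e_i$ approximates $z_i$ as well as we like. This proves the claim.

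By Lemma~\ref{lem:convex}, some element of $K$ has all entries of $\|\cdot\|_{2,Y}$-norm less than $\epsilon$. For the corresponding $\tau_i$ and $e_i$, applying traces gives
\[
\Big|\gamma(\tau)(w_j)-\sum_i\tau(e_i)\gamma(\tau_i)(w_j)\Big|<3\epsilon,\qquad\tau\in Y,\ j\leq m.
\]
Each $\pi_{\gamma(\tau_i)}(C)''$ is hyperfinite. Taking expectations of its generators onto finite dimensional subalgebras shows that $\gamma(\tau_i)$ is a weak$^*$ limit of convex combinations of traces $c\mapsto\tr(c(b))$, with $b$ a tuple of matrices. Substitute such combinations for the $\gamma(\tau_i)$ and absorb their coefficients into the $e_i$. The result is an elementary law within $4\epsilon$ of $\gamma$ on $w_1,\dots,w_m$, uniformly over $Y$.
\end{proof}

\begin{theorem}\label{thm:exist}
Let $(\N,Y)$ be factorial and of type {\rm II}$_1$, with SPoU. Every amenable law over $Y$ is the law of a tuple in $\N$.
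\end{theorem}

\begin{proof}
First let $\gamma$ be elementary, as in \eqref{eq:elementary}, and put
\[
g_j\coloneqq w_j-\sum_i\tr\big(w_j(b^{(i)})\big)e_i\in\N\langle t\rangle.
\]
By (V2) and (V3), each fibre $\N_\tau$ has a partition $(q_i)$ with $E_\tau(q_i)=E_\tau(e_i)$, and there are $^*$-homomorphisms $\theta_i\colon M_{d_i}\to\N_\tau$ with $\theta_i(1)=q_i$. As $E_\tau\circ\theta_i$ is tracial, it equals $\tr(\cdot)E_\tau(e_i)$. So $x\coloneqq\sum_i\theta_i(b^{(i)})$ satisfies $E_\tau(g_j(x))=0$ for all $j$. Theorem~\ref{thm:transfer}, applied to $f=0$ and $g_1,\dots,g_m$ with $m$ large, gives tuples in $\N$ whose laws are arbitrarily close to $\gamma$.

By Lemma~\ref{lem:elementary}, the same conclusion holds for any amenable law $\gamma$. Let $\delta_n$ be given by Theorem~\ref{thm:unique} for $\gamma$ and $\epsilon=2^{-n}$, chosen to decrease to $0$, and take tuples $x^{(n)}$ with $d(\lambda_{x^{(n)}},\gamma)<\delta_n$. Conjugating them in turn by unitaries, we arrange that $\|x^{(n+1)}-x^{(n)}\|_{2,Y}<2^{-n}$. Their limit has law $\gamma$.
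\end{proof}

\subsection{Classification and consequences}

\begin{theorem}\label{thm:morphisms}
Let $(\M,X)$ be separable, and let $(\N,Y)$ be factorial and of type {\rm II}$_1$, with SPoU. Every continuous affine map $\gamma\colon Y\to X$ with uniformly amenable values equals $\phi^*$ for a morphism $\phi\colon(\M,X)\to(\N,Y)$, and $\phi$ is unique up to approximate unitary equivalence.
\end{theorem}

\begin{proof}
Let $a$ be a tuple whose entries are dense in $\M_1$. Then $\gamma_a(\tau)(c)\coloneqq\gamma(\tau)(c(a))$ defines an amenable law over $Y$. If $\phi^*=\gamma$, then $\phi(a)$ has law $\gamma_a$.

Conversely, let $x$ be a tuple in $\N$ with law $\gamma_a$. Then $\|c(x)\|_{2,Y}\leq\|c(a)\|_{2,X}$ for $c\in C$. So $c(a)\mapsto c(x)$ is a well-defined $^*$-homomorphism $C^*(1,a)\to\N$, contractive for the uniform $2$-norms. The unit ball of its domain is dense in $\M_1$, and $\N_1$ is complete, so it extends by continuity to $\M$. The extension $\phi$ is multiplicative, as multiplication is jointly $2$-norm continuous on bounded sets, and $\phi^*=\gamma$ by density.

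Thus $\phi\mapsto\phi(a)$ is a bijection from the morphisms inducing $\gamma$ to the tuples with law $\gamma_a$. It identifies pointwise convergence with convergence of tuples. The result now follows from Theorems \ref{thm:exist} and \ref{thm:unique}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
The first assertion is Proposition~\ref{prop:amenable}. The second is Theorem~\ref{thm:morphisms}, which applies by Lemma~\ref{lem:type} and Theorem~\ref{thm:spou}\ref{spou1}.
\end{proof}

\begin{theorem}\label{thm:iso}
Let $(\M,X)$ and $(\N,Y)$ be separable, amenable, factorial and of type {\rm II}$_1$, with SPoU. Every affine homeomorphism $\gamma\colon Y\to X$ is induced by an isomorphism $(\M,X)\to(\N,Y)$.
\end{theorem}

\begin{proof}
All traces in $X$ and $Y$ are uniformly amenable by Proposition~\ref{prop:amenable}. Let $a$ be as in the previous proof, and let $\mathcal E$ be the set of morphisms inducing $\gamma$, with the metric $\|\phi(a)-\phi'(a)\|_{2,Y}$. That proof identifies $\mathcal E$ with a non-empty closed set of tuples, so $\mathcal E$ is complete. For $b\in\N_1$ and $\epsilon>0$, the set
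\[
U(b,\epsilon)\coloneqq\{\phi\in\mathcal E:\|\phi(c)-b\|_{2,Y}<\epsilon\text{ for some }c\in\M_1\}
\]
is open. We show that it is dense.

Let $\phi\in\mathcal E$ and $0<\eta<\epsilon$. Theorem~\ref{thm:morphisms} gives a morphism $\psi\colon(\N,Y)\to(\M,X)$ inducing $\gamma^{-1}$, and shows that for any such $\psi$, both $\psi\phi$ and $\phi\psi$ are approximately unitarily equivalent to identity maps. Conjugating $\psi$, we may assume $\|\psi\phi(a)-a\|_{2,X}<\eta$. Then choose a unitary conjugate $\phi'$ of $\phi$ with
\[
\|\phi'\psi(\phi(a))-\phi(a)\|_{2,Y}<\eta\qquad\text{and}\qquad\|\phi'\psi(b)-b\|_{2,Y}<\eta.
\]
We get $\phi'\in U(b,\epsilon)$ and $\|\phi'(a)-\phi(a)\|_{2,Y}<2\eta$, as required.

Since $\N_1$ is separable, Baire's theorem gives $\phi\in\mathcal E$ with $\phi(\M_1)$ dense in $\N_1$. As $\gamma$ is onto, $\phi$ is isometric for the uniform $2$-norms, so $\phi(\M_1)$ is complete. Hence $\phi$ is bijective, and its inverse is a morphism inducing $\gamma^{-1}$.
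\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The set $X$ is a closed face of the Choquet simplex $T(\M)$ (\cite[Theorem 3.1.18]{Sa}), so it is a Choquet simplex. It is metrisable because a countable dense subset of $\M$ separates its points. So $(\R_X,X)$ is defined. It satisfies the hypotheses of Theorem~\ref{thm:iso} by Section~\ref{sec:models}, Proposition~\ref{prop:amenable} and Theorem~\ref{thm:spou}\ref{spou2}. So does $(\M,X)$, by Lemma~\ref{lem:type} and Theorem~\ref{thm:spou}\ref{spou1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
An isomorphism induces an affine homeomorphism of the trace spaces by definition. For the converse we may assume these spaces are non-empty, and by Theorem~\ref{C} it suffices to check its hypotheses for $(\overline A,T(A))$. This algebra is separable and factorial. Its fibres $\pi_\tau(A)''$ are hyperfinite by nuclearity and Theorem~\ref{thm:connes}, so it is amenable.

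The Jiang--Su algebra satisfies $\Z\cong\Z^{\otimes\infty}$ and has a unique trace, whose GNS von Neumann algebra is $\R$ (\cite{JS}). Write $A\cong A\otimes\Z^{\otimes\infty}$. The $n$th copy of $\Z$ completes to a unital copy of $\R$ in $\overline A$, commuting with $A\otimes\Z^{\otimes(n-1)}$. Choosing a unital copy of $M_k$ in each of these shows that $\overline A$ is McDuff, and so has property $\Gamma$.
\end{proof}

We finish with the structure theorem, in a form which contains Theorem~\ref{B}.

\begin{theorem}\label{thm:structure}
For a factorial type {\rm II}$_1$ tracially complete $C^*$-algebra $(\M,X)$, not necessarily separable, the following are equivalent:
\begin{enumerate}
\item\label{s1} it is hyperfinite;
\item\label{s2} it is amenable and has SPoU;
\item\label{s3} it is amenable and McDuff;
\item\label{s4} it is amenable and has property $\Gamma$;
\item\label{s5} it is amenable and has CPoU.
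\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:amenable} and Theorem~\ref{thm:spou} give \ref{s1}$\Rightarrow$\ref{s2}, \ref{s4}$\Rightarrow$\ref{s2} and \ref{s2}$\Leftrightarrow$\ref{s5}. Corollary~\ref{cor:mcduff} gives \ref{s2}$\Rightarrow$\ref{s3}, and \ref{s3}$\Rightarrow$\ref{s4} was shown in Section~\ref{sec:defs}.

For \ref{s2}$\Rightarrow$\ref{s1}, let $x$ be a tuple in $\M$ and let $\epsilon>0$. The law $\lambda_x$ is amenable, so Theorem~\ref{thm:unique} provides some $\delta$ for $\lambda_x$ and $\epsilon$. By Lemma~\ref{lem:elementary} and Theorem~\ref{thm:exist}, there is a tuple $y$ in $\M$ whose law is elementary and within $\delta$ of $\lambda_x$. The values of $\lambda_y$ vanish on a common ideal $I\subseteq C$ of finite codimension. For $c\in I$ we have $\|c(y)\|_{2,X}=0$, and hence $c(y)=0$. So $C^*(1,y)$ is finite dimensional. By the choice of $\delta$, some unitary $u\in\M$ has $\|uyu^*-x\|_{2,X}<\epsilon$. Thus each $x_j$ is within $2^{j/2}\epsilon$ of the finite dimensional algebra $uC^*(1,y)u^*$. As $x$ and $\epsilon$ were arbitrary, $(\M,X)$ is hyperfinite.
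\end{proof}

\end{document}
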